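\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,multicol}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\H}{\mathbb H}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\WW}{\mathcal W}
\newcommand{\NN}{\mathbf N}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\cum}{\mathsf{cum}}
\newcommand{\Poi}{\mathsf{Poi}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\tp}{\widetilde\varphi}

\begin{document}

\title[Process-level large deviations in hyperbolic space]{Process-level large deviations \\ for Poisson processes in hyperbolic space}
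\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 60F10. Secondary 51M10, 60D05, 60G55.}
\keywords{Benjamini--Schramm convergence, condensation, empirical field, hyperbolic space, large deviation principle, specific entropy.}

\begin{abstract}
We establish the process-level large deviation principle for a stationary Poisson process in hyperbolic space. For an arbitrary sequence of windows of diverging volume, the principle holds if and only if the windows converge in the sense of Benjamini and Schramm, and then the limit and the rate function determine each other. For balls, the rate function is a specific entropy of processes that are stationary along horospheres. No isometry-invariant law other than the Poisson law has finite rate. The principle extends to functionals of Voronoi tessellations, Delaunay graphs and $k$-nearest neighbor graphs in the thermodynamic regime. For the sum of the $p$th powers of the volumes of $k$-nearest neighbor balls, we show that the speed changes at $p=1$, and we compute the upper tail rate in closed form for all $p>1$ and all $k$.
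\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

In Euclidean stochastic geometry, large deviations of volume order rest on the theorem of Georgii and Zessin \cite{GZ}. It states that the empirical field of a Poisson process in a growing cube satisfies a large deviation principle (LDP), whose rate function is the specific entropy of stationary point processes. Sepp\"al\"ainen and Yukich \cite{SeY} and Schreiber and Yukich \cite{ScY} went on to treat nonlocal functionals. Outside the range of these results, upper tails can be driven by condensation \cite{CH,HW}. The sparse and dense regimes are studied in \cite{HKO,HO1,HO2}.

In the hyperbolic space $\H^d$, fluctuations of Poisson functionals are by now understood in considerable generality \cite{HLS,TY}, but large deviations are not. The first LDP is due to Hirsch, Otto, Owada and Th\"ale \cite{HOOT}, who build on \cite{OT} and propose the study of further LDPs in $\H^d$. Their theorem concerns $k$-nearest neighbor (kNN) balls whose volume exceeds a diverging threshold. Such exceedances are rare and asymptotically independent, so the rate function is that of a Poisson process. In the thermodynamic regime, all points contribute and their interactions survive in the limit. To our knowledge, no LDP for interacting functionals in $\H^d$ has been available in this regime.

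The obstacle is nonamenability. A positive fraction of every window lies near its boundary. Hence $\H^d$ cannot be tiled by blocks with negligible boundaries, and the empirical field need not be approximately invariant.

In this paper, we develop the theory for arbitrary windows. Theorem \ref{thm:main} characterizes the sequences of windows along which the empirical field satisfies an LDP. Theorem \ref{thm:ent} identifies the rate function for balls and for the windows of \cite{HOOT}. It also shows that every deviation of the volume-averaged field at finite cost breaks the symmetry of the space. This is the opposite of the Euclidean situation, where only invariant laws have finite cost. Theorem \ref{thm:stab} covers nonlocal and unbounded functionals under a deterministic condition, with no tail assumption on a radius of stabilization. Theorem \ref{thm:knn} determines where condensation sets in for the volumes of kNN balls.

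Two geometric facts drive the proofs. First, although no block has a small boundary, every set of finite volume falls apart into bounded pieces once a small fraction of it is removed. This property is familiar as hyperfiniteness or uniform local amenability \cite{BNSWW,Sch}. We find the pieces by a local and isometry-equivariant algorithm. The idea that such partitions can be found locally comes from the theory of bounded-degree graphs \cite{HKNO,Sch}, and our algorithm is a continuum relative of the greedy procedure in \cite{HKNO}. Second, as stressed in \cite{HOOT}, the Euclidean kissing number argument for kNN balls breaks down in $\H^d$. We replace it by the observation that almost all the volume of a large ball lies in a cap below its center, and that such caps can hardly overlap.

Section \ref{sec:mod} contains the results. In Section \ref{sec:out}, we reduce Theorems \ref{thm:main} and \ref{thm:stab} to four propositions, which are proved in Sections \ref{sec:cg} and \ref{sec:void}. Theorems \ref{thm:ent} and \ref{thm:knn} are proved in Sections \ref{sec:ent} and \ref{sec:knn}.

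\section{Model and main results}
\label{sec:mod}

Let $d\ge2$. We use the half-space model $\H^d=\R^{d-1}\times(0,\infty)$ with origin $o:=(0,1)$, and write $z=(x(z),y(z))$. Distance and volume are given by
$$\cosh\dist\big((x,y),(x',y')\big)=\frac{|x-x'|^2+y^2+y'^2}{2yy'},\qquad \mathrm dz=y^{-d}\dd x\dd y.$$
We write $|A|$ for the volume of $A$ and $B_r(z)$ for the closed ball, with $B_r:=B_r(o)$. The set $B_r((x,y))$ is the Euclidean ball with center $(x,y\cosh r)$ and radius $y\sinh r$, and $e^{-(d-1)r}|B_r|$ converges to a positive constant.

Let $G$ be the isometry group and $K$ the stabilizer of $o$, with Haar probability measure $\mathrm d\varrho$. For $z=(x,y)$, the isometry $s_z(x',y'):=(x+yx',yy')$ maps $o$ to $z$. The group $G$ is unimodular, with Haar measure $\mathrm dg=\mathrm dz\dd\varrho$ for $g=s_z\varrho$; see \cite[Section 2.1]{HLS}.

Let $\NN$ be the space of locally finite subsets of $\H^d$, identified with counting measures. Let $\PP$ be a stationary Poisson process of intensity $\gamma>0$, and let $\Pi$ be its law. A measurable function on $\NN$ is \emph{local}, with range $r$, if it depends only on $\omega\cap B_r$. The space of bounded local functions is denoted by $\LL$. For $f\colon\NN\to\R$ and $W\subseteq\H^d$, put
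$$\bar f(z,\omega):=\int_Kf\big((s_z\varrho)^{-1}\omega\big)\dd\varrho,\qquad F_W(f,\omega):=\sum_{z\in\omega\cap W}\bar f(z,\omega)+\int_W\bar f(z,\omega)\dd z.$$
Note that $\bar f(gz,g\omega)=\bar f(z,\omega)$ for $g\in G$. We abbreviate $F_W(f):=F_W(f,\PP)$.

Throughout, $(W_n)$ is a sequence of Borel sets of finite positive volume with $|W_n|\to\infty$. The \emph{empirical field} $L_n$ is the random finite measure on $\NN$ given by
$$L_n(f):=F_{W_n}(f)/|W_n|.$$
Its restriction to $\{o\in\omega\}$ records the configuration as seen from the Poisson points in $W_n$. Its restriction to $\{o\notin\omega\}$ records the configuration as seen from a uniform location in $W_n$. The space $\M$ of finite measures on $\NN$ carries the topology and the $\sigma$-field generated by the maps $Q\mapsto Q(f)$, $f\in\LL$. LDPs are understood as in \cite[Section 1.2]{DZ}, and a rate function is \emph{good} if its level sets are compact.

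Let $\WW$ be the set of measurable functions $w\colon\H^d\to[0,1]$, modulo null sets. It is compact and metrizable in the weak$^*$ topology of $L^\infty$. For a window $W$, let $\pi_W$ be the law of $\one_W\circ g\in\WW$, where $g$ is uniform on $\{g\in G\colon go\in W\}$. In the spirit of Benjamini and Schramm \cite{BS}, we say that $(W_n)$ \emph{converges locally} to $\pi$ if $\pi_{W_n}\to\pi$ weakly. By compactness, every sequence of windows has a locally convergent subsequence.

\begin{theorem}[Process-level LDP]
\label{thm:main}
The sequence $(L_n)$ satisfies an LDP on $\M$ with speed $|W_n|$ and a good rate function if and only if $(W_n)$ converges locally. In this case, the pressure
$$\Lambda(f):=\lim_{n\to\infty}|W_n|^{-1}\log\E\big[e^{F_{W_n}(f)}\big]$$
exists for all $f\in\LL$, and the rate function is $I(Q)=\sup_{f\in\LL}(Q(f)-\Lambda(f))$. Moreover, $I$ and the local limit $\pi$ determine each other.
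\end{theorem}

No regularity of the windows is required. The last assertion shows that there is no universal rate function. For instance, balls, spherical shells of unit width and unit tubes around geodesic segments give three different ones.

The balls $B_R$ converge locally as $R\to\infty$. Indeed, the distance from a uniform point to $\partial B_R$ becomes exponential with parameter $d-1$, while the center recedes in a uniform direction. The limit $\pi_{\mathsf{hor}}$ is thus the law of a random horoball, which also appears in the variance asymptotics of \cite{HLS}. The windows $[0,1]^{d-1}\times[e^{-\lambda},\infty)$ of \cite{HOOT} are, up to null sets, isometric to
$$V_L:=[0,L)^{d-1}\times[1,\infty),\qquad L=e^\lambda.$$
They also converge to $\pi_{\mathsf{hor}}$, because $\log y$ is exponential with parameter $d-1$ on $V_L$ and the side walls recede.

Let $P$ be a probability measure on $\NN$, and let $H_L(P)$ be its relative entropy with respect to $\Pi$ after restriction to the column $C_L:=[0,L)^{d-1}\times(0,\infty)$. If $P$ is invariant under horizontal translations, then superadditivity gives
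$$h(P):=\lim_{L\to\infty}L^{1-d}H_L(P)=\sup_{L>0}L^{1-d}H_L(P).$$
Let $\mathcal S$ be the set of such invariant $P$ with $h(P)<\infty$. For $P\in\mathcal S$, define $\Phi(P)\in\M$ by $\Phi(P)(f):=(d-1)\int F_{V_1}(f,\omega)P(\mathrm d\omega)$.

\begin{theorem}[The rate function]
\label{thm:ent}
Let $(W_n)$ converge locally to $\pi$.
\begin{enumerate}
\item[(i)] If $\pi=\pi_{\mathsf{hor}}$, then, with $\min\emptyset:=\infty$,
$$I(Q)=(d-1)\min\{h(P)\colon P\in\mathcal S,\ \Phi(P)=Q\}.$$
\item[(ii)] For any $\pi$, if $I(Q)<\infty$ and the restriction of $Q$ to $\{o\notin\omega\}$ is $G$-invariant, then this restriction equals $\Pi$.
\end{enumerate}
\end{theorem}

We turn to nonlocal functionals. Call $\omega\in\NN$ \emph{regular} if $\omega\ne\emptyset$ and every open horoball with a point of $\omega$ on its boundary contains infinitely many points of $\omega$. A measurable $f\colon\NN\to\R$ is \emph{stabilizing} if there are local events $E_1\subseteq E_2\subseteq\cdots$ whose union contains all regular configurations and such that each $f\one_{E_j}$ is local. For $k\ge1$ and $z\in\omega$, let
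$$R_k(z,\omega):=\inf\{r\ge0\colon\omega(B_r(z))\ge k+1\}.$$
Put $v(\omega):=|B_{R_k(o,\omega)}|$ if $o\in\omega$, and $v(\omega):=0$ otherwise. A function is \emph{admissible} if it is a uniform limit of stabilizing functions $f$ that satisfy
\begin{equation}
\label{eq:growth}
|f(\omega)|\le a(v(\omega))\quad\text{whenever }v(\omega)<\infty,
\end{equation}
for some $k$ and some locally bounded $a\colon[0,\infty)\to[0,\infty)$ with $a(v)/v\to0$ as $v\to\infty$.

\begin{theorem}[LDP for stabilizing functionals]
\label{thm:stab}
Let $(W_n)$ converge locally, and let $f=(f^{1},\dots,f^{m})$ have admissible components. Then $f$ is $Q$-integrable whenever $I(Q)<\infty$, and $(L_n(f))$ satisfies an LDP on $\R^m$ with speed $|W_n|$ and good convex rate function $x\mapsto\inf\{I(Q)\colon Q(f)=x\}$.
\end{theorem}

To give examples, call $z\in\omega$ \emph{$(k,r)$-exposed} if it lies on the boundary of an open ball of radius $r$ containing at most $k$ points of $\omega$. This depends only on $\omega\cap B_{2r}(z)$. The balls through $z$ with center in a given direction increase to a horoball as $r\to\infty$. The directions for which the ball contains at most $k$ points form compact sets that decrease in $r$. Therefore,
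\begin{equation}
\label{eq:reg}
\omega\ne\emptyset\text{ is regular}\iff\text{for all $k$, no point of $\omega$ is $(k,r)$-exposed for all $r$.}
\end{equation}
If $z$ is not $(k,r)$-exposed, then its Voronoi cell, its Delaunay neighbors, and its in- and out-neighbors in the kNN graph lie in $B_{2r}(z)$ and are determined by $\omega\cap B_{2r}(z)$. So every bounded measurable function of the Voronoi cell of a point, or of a fixed graph neighborhood of it in the Delaunay or kNN graph, is admissible. So are all positive powers of kNN distances. The number of components of a kNN or Gilbert graph is covered through the score $1/\#(\text{component of }o)$, which is a uniform limit of bounded stabilizing functions.

Finally, write $v_z:=|B_{R_k(z,\PP)}|$ for $z\in\PP$, and let
$$T_n^{(p)}:=\frac1{|W_n|}\sum_{z\in\PP\cap W_n}v_z^p,\qquad\mu_p:=\E\big[T_n^{(p)}\big]=\gamma^{1-p}\,\frac{\Gamma(k+p)}{\Gamma(k)}.$$

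\begin{theorem}[Volumes of kNN balls]
\label{thm:knn}
Let $k\ge1$. In (ii) and (iii), assume that each $W_n$ contains a ball of radius $1$.
\begin{enumerate}
\item[(i)] If $0<p<1$ and $(W_n)$ converges locally, then $(T_n^{(p)})$ satisfies an LDP with speed $|W_n|$ and good rate function $s\mapsto\inf\{I(Q)\colon Q(v^p)=s\}$.
\item[(ii)] Both the lower and the upper limit of $|W_n|^{-1}\log\P(T_n^{(1)}\ge s)$, as $n\to\infty$, are of the form $-(\gamma/k+o(1))s$ as $s\to\infty$.
\item[(iii)] If $p>1$, then for all $s>0$,
$$\lim_{n\to\infty}|W_n|^{-1/p}\log\P\big(T_n^{(p)}\ge\mu_p+s\big)=-\gamma\,(s/k)^{1/p}.$$
\end{enumerate}
\end{theorem}

By (iii), the bound $o(v)$ in \eqref{eq:growth} cannot be replaced by $v^p$ for any $p>1$. In the Euclidean result on power-weighted edge lengths \cite[Theorem 1]{HW}, the constant is the value of a geometric optimization problem. In $\H^d$, a single tight cluster of $k$ points inside an empty ball attains the optimal rate for every $p>1$. For $p=1$, we obtain the speed and the asymptotic slope, but we do not prove a full LDP.

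The following notation is used in the proofs.
\begin{multicols}{2}
\noindent- $w(A):=\int_Aw\dd z$ and $|w|:=w(\H^d)$\\
- $\|f\|$: supremum norm\\
- $\Poi(\lambda)$: Poisson variable with mean $\lambda$\\
- $\cum$: joint cumulant
\end{multicols}
Sets are identified with their indicators in $\WW$. The constants $c,C>0$ may change from line to line and never depend on the window.

\section{Proof outline}
\label{sec:out}

Local limits of sets may be functions, so we first extend $F_W$ to $w\in\WW$ with $|w|<\infty$. Give the points of $\PP$ independent uniform marks $\xi_z\in[0,1]$, call $z$ \emph{retained} if $\xi_z\le w(z)$, and put
$$F_w(f):=\sum_{z\text{ retained}}\bar f(z,\PP)+\int w(z)\bar f(z,\PP)\dd z,\qquad\vp_w(f):=\log\E\big[e^{F_w(f)}\big].$$
For $w'\le w$, we have
\begin{equation}
\label{eq:dom}
|F_w(f)-F_{w'}(f)|\le\|f\|\,(|w-w'|+N),\qquad N\sim\Poi(\gamma|w-w'|).
\end{equation}
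We also set $\tp_w(f):=\vp_w(f)-\kappa(f)|w|$, where
$$\kappa(f):=\E[\bar f(o,\PP)]+\gamma\,\E\big[e^{\bar f(o,\PP\cup\{o\})}-1\big],$$
and $\alpha(f):=(\E[\bar f(o,\PP)^2]+\E[\bar f(o,\PP\cup\{o\})^2])^{1/2}$.

\begin{lemma}[Moment estimates]
\label{lem:mom}
Fix $a,b>0$. The following statements hold for $f,f'\in\LL$ of norm at most $a$, with constants independent of $f$, $f'$ and $w$.
\begin{enumerate}
\item[(i)] We have $|\vp_w(f)|\le C|w|$. For each $\delta>0$, there is $C_\delta$ such that $|\vp_w(f)-\vp_{w'}(f)|\le\delta|w|+C_\delta|w-w'|$ for all $w'\le w$.
\item[(ii)] Let $|w|\le b$. Then $|\tp_w(f)|\le C|w|^2$, and the variance of $F_w(f')$ under the measure $e^{F_w(f)-\vp_w(f)}\dd\P$ is at most $C|w|$. If $f\ge0$, then $\vp_w(f)\le C\alpha(f)|w|$.
\item[(iii)] For compact $D$, the map $w\mapsto\vp_{w\one_D}(f)$ is continuous on $\WW$.
\end{enumerate}
\end{lemma}

The lemma is proved at the end of this section. Theorem \ref{thm:main} rests on the next two propositions.

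\begin{proposition}[Local coarse graining]
\label{pr:cg}
Let $\ell,\e>0$. There are a compact set $D$ and a randomized rule that assigns to each integrable $w\in\WW$ countably many Borel sets $A_j$, at mutual distance at least $\ell$ and each contained in an isometric copy of $D$, with the following properties.
\begin{enumerate}
\item[(i)] The function $w':=w\one_{\bigcup_jA_j}$ satisfies $\E|w-w'|\le\e|w|$.
\item[(ii)] For each $f\in\LL$, there is a continuous $\psi\colon\WW\to\R$ such that, for all windows $W$,
$$\E\Big[\sum_j\tp_{W\cap A_j}(f)\Big]=|W|\int\psi\dd\pi_W.$$
\end{enumerate}
The expectations refer to the randomness of the rule, which does not involve $\PP$.
\end{proposition}

\begin{proposition}[The pressure determines the limit]
\label{pr:det}
Two locally convergent sequences of windows with the same pressure $\Lambda$ have the same local limit.
\end{proposition}

For functions of range $r$, we always apply Proposition \ref{pr:cg} with $\ell=3r$. For each realization of the sets $A_j$, the variables $F_{w\one_{A_j}}(f)$ are then independent. Hence, by Lemma \ref{lem:mom}(i),
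\begin{equation}
\label{eq:add}
\Big|\vp_w(f)-\kappa(f)|w|-\sum_j\tp_{w\one_{A_j}}(f)\Big|\le\delta|w|+C_\delta|w-w'|.
\end{equation}
Some realization satisfies $|w-w'|\le\e|w|$, and we call it an \emph{$\e$-blocking} of $w$. By \eqref{eq:dom} and the Poisson tail bound, for all $f\in\LL$ and $\delta,b>0$ and all sufficiently small $\e$, every $\e$-blocking $W'$ of a window $W$ satisfies
\begin{equation}
\label{eq:left}
\P\big(|F_W(f)-F_{W'}(f)|>\delta|W|\big)\le e^{-b|W|}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In Steps 1--3, we assume that $\pi_{W_n}\to\pi$.

\smallskip\noindent\emph{Step 1: The pressure.} Taking expectations in \eqref{eq:add} gives
$$\Big||W_n|^{-1}\vp_{W_n}(f)-\kappa(f)-\int\psi\dd\pi_{W_n}\Big|\le\delta+C_\delta\e.$$
The integral converges to $\int\psi\dd\pi$, and the right-hand side can be made arbitrarily small. So $\Lambda(f)$ exists, is finite, and depends only on $\pi$.

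\smallskip\noindent\emph{Step 2: Finitely many functions.} Let $f\in\LL^m$, write $\Lambda(\theta):=\Lambda(\theta\cdot f)$ for $\theta\in\R^m$, and let $\Lambda^*$ be the Legendre transform. By \cite[Theorem 2.3.6(a)]{DZ}, $L_n(f)$ satisfies the upper bound with the good rate function $\Lambda^*$. We do not know that $\Lambda$ is differentiable, so the lower bound needs an argument.

Fix $x$ with $\Lambda^*(x)<\infty$ and $\delta\in(0,1)$, and put $R:=(2(\Lambda^*(x)+2)/\delta)^{1/2}$. Let $W_n'$ be an $\e$-blocking of $W_n$, and set
$$X_n':=F_{W_n'}(f)/|W_n|,\qquad\Lambda_n'(\theta):=\vp_{W_n'}(\theta\cdot f)/|W_n|.$$
Pointwise convergence of convex functions is locally uniform. So by Lemma \ref{lem:mom}(i), for small $\e$ and large $n$ we have $|\Lambda_n'-\Lambda|\le\delta$ on $\{|\theta|\le R\}$. The function $\theta\cdot x-\Lambda_n'(\theta)-\delta|\theta|^2/2$ then vanishes at $0$ and is negative for $|\theta|=R$. It therefore has a critical point $\theta_n$ with $|\theta_n|<R$, at which
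$$x_n:=\nabla\Lambda_n'(\theta_n)=x-\delta\theta_n,\qquad\theta_n\cdot x_n-\Lambda_n'(\theta_n)\le\Lambda^*(x)+\delta.$$
Tilt $\P$ by $\exp(F_{W_n'}(\theta_n\cdot f))$. The blocks remain independent. Hence $X_n'$ has mean $x_n$ and, by Lemma \ref{lem:mom}(ii), variance $O(1/|W_n|)$. Chebyshev's inequality and a change of measure give
$$\P\big(|X_n'-x_n|\le|W_n|^{-1/3}\big)\ge\exp\big(-|W_n|(\Lambda^*(x)+\delta+o(1))\big).$$
We may take $\e$ so small that \eqref{eq:left} holds with $b=\Lambda^*(x)+2$. Then
$$\liminf_{n\to\infty}|W_n|^{-1}\log\P\big(|L_n(f)-x|\le\delta R+2\delta\big)\ge-\Lambda^*(x)-\delta.$$
Since $\delta R\to0$ as $\delta\to0$, the lower bound follows.

\smallskip\noindent\emph{Step 3: The process level.} By the Dawson--G\"artner theorem \cite[Theorem 4.6.9]{DZ}, $(L_n)$ satisfies the LDP on the algebraic dual of $\LL$ with the good rate function $I$. To restrict it to $\M$, it suffices to show that every linear functional $Q$ with $I(Q)<\infty$ is a measure \cite[Lemma 4.1.5]{DZ}.

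If $f\ge0$, then $-tQ(f)\le I(Q)+\Lambda(-tf)\le I(Q)$ for all $t>0$, so $Q(f)\ge0$. Next, let $E_i\downarrow\emptyset$ be events with a common range. Then $\alpha(t\one_{E_i})\to0$. An $\e$-blocking and Lemma \ref{lem:mom} give $\limsup_i\Lambda(t\one_{E_i})\le\delta+C_\delta\e$, so $\Lambda(t\one_{E_i})\to0$. Thus $\lim_iQ(\one_{E_i})\le I(Q)/t$ for all $t>0$. It follows that $Q$ is a finite measure on the events of each fixed range, and Kolmogorov's extension theorem shows that $Q\in\M$.

\smallskip\noindent\emph{Step 4: The converse.} Suppose that $(L_n)$ satisfies an LDP with a good rate function $I$. Varadhan's lemma \cite[Theorem 4.3.1]{DZ} applies by Lemma \ref{lem:mom}(i). It shows that $\Lambda(f)$ exists and equals $\sup_Q(Q(f)-I(Q))$. By Proposition \ref{pr:det}, all subsequential limits of $(\pi_{W_n})$ coincide and are determined by $I$.
\end{proof}

For nonlocal functionals, we need two further propositions.

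\begin{proposition}[Finite rate implies regularity]
\label{pr:reg}
If $(W_n)$ converges locally and $I(Q)<\infty$, then $Q$-almost every configuration is regular.
\end{proposition}

\begin{proposition}[Exponential moments for large kNN balls]
\label{pr:cap}
Let $k\ge1$ and $0<\theta<\gamma$. There are $c,M_0>0$ such that, for all $M\ge M_0$ and all windows $W$, there is a random set $Z_M\subseteq\PP\cap W$ with
$$\sum_{z\in\PP\cap W}v_z^p\one\{v_z>M\}\le k\sum_{z\in Z_M}v_z^p\quad\text{for all }p>0,$$
and $\E[\exp(\theta\sum_{z\in Z_M}v_z)]\le\exp(e^{-cM}|W|)$.
\end{proposition}

In particular, Markov's inequality gives, for $M\ge M_0$ and $s>0$,
\begin{equation}
\label{eq:tail}
\P\big(L_n(v\one\{v>M\})\ge s\big)\le\exp\big(|W_n|(e^{-cM}-\theta s/k)\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
By the extended contraction principle \cite[Theorem 4.2.23]{DZ}, it suffices to find, for each real admissible $f$, functions $f_j\in\LL$ such that for all $\delta,b>0$ and all large $j$,
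\begin{equation}
\label{eq:ega}
\limsup_{n\to\infty}|W_n|^{-1}\log\P\big(L_n(|f-f_j|)>\delta\big)<-b,\qquad\sup_{I(Q)\le b}Q(|f-f_j|)\le\delta.
\end{equation}
The existence of such approximations passes to uniform limits, because $L_n(1)$ is exponentially tight and $Q(1)$ is bounded on level sets. So let $f$ be stabilizing and satisfy \eqref{eq:growth}, and put $f_j:=f\one_{E_j}\one\{v\le j\}\in\LL$. For $j\ge M$ and $v<\infty$,
$$|f-f_j|\le\Big(\sup_{u\le M}a(u)\Big)\one_{E_j^c}+\Big(\sup_{u>M}\frac{a(u)}u\Big)v\one\{v>M\}.$$
By \eqref{eq:tail}, we can fix $M$ so that the second term satisfies the first bound in \eqref{eq:ega} with $\delta/2$ in place of $\delta$. By Proposition \ref{pr:reg} and Dini's theorem, $Q(E_j^c)\downarrow0$ uniformly on the compact set $\{I\le b+1\}$. So the upper bound of Theorem \ref{thm:main} gives the same estimate for the first term when $j$ is large.

Now fix such a $j$, and suppose that $I(Q)\le b$ and $Q(|f-f_j|)>\delta$. For $i\ge j$, we have $|f_i-f_j|\le|f-f_j|$, with monotone convergence on regular configurations. Hence $Q$ lies in the open set $\{Q'\colon Q'(|f_i-f_j|)>\delta\}$ for some $i$. The lower bound of Theorem \ref{thm:main} for this set contradicts the first part of \eqref{eq:ega}. This proves the second part. Convexity is inherited from $I$.
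\end{proof}

It remains to prove the moment estimates.

\begin{proof}[Proof of Lemma \ref{lem:mom}]
\emph{Part (i).} The first bound follows from \eqref{eq:dom} with $w'=0$ and Jensen's inequality. For $\eta\in(0,1/2)$, H\"older's inequality and \eqref{eq:dom} give
$$\vp_w(f)\le(1-\eta)\vp_{w'}\big(f/(1-\eta)\big)+C_\eta|w-w'|,$$
and the same holds with $w$ and $w'$ exchanged. The functions $t\mapsto\vp_w(tf)$ and $t\mapsto\vp_{w'}(tf)$ are convex and bounded by $C|w|$ on $[-3,3]$. So they are $C|w|$-Lipschitz on $[0,2]$, and it suffices to take $\eta$ small.

\smallskip\noindent\emph{Part (ii).} Let $N\sim\Poi(\gamma|w|)$ count the retained points, and let $Y_w:=\int w(z)\bar f(z,\PP)\dd z$. Then
$$\Big|e^{F_w(f)}-1-Y_w-\sum_{z\text{ retained}}(e^{\bar f(z,\PP)}-1)\Big|\le C\big(|w|^2+|w|\one\{N=1\}+Ne^{aN}\one\{N\ge2\}\big).$$
The right-hand side has mean $O(|w|^2)$. By the Mecke equation and invariance, $e^{\vp_w(f)}=1+\kappa(f)|w|+O(|w|^2)$. Together with (i), this gives the first claim. The variance is at most $C\E[(|w|+N)^2e^{aN}]\le C|w|$. For $f\ge0$, we have $\vp_w(f)\le\E[e^{F_w(f)}]-1\le\E[F_w(f)e^{a(|w|+N)}]$. The Mecke equation and the Cauchy--Schwarz inequality bound this by $C\alpha(f)|w|$.

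\smallskip\noindent\emph{Part (iii).} Let $w_n\to w$, all supported in $D$. Integrating out the marks gives
$$e^{\vp_{w_n}(f)}=\E\Big[e^{Y_{w_n}}\prod_{z\in\PP\cap D}\big(1+w_n(z)(e^{\bar f(z,\PP)}-1)\big)\Big].$$
Since $Y_{w_n}\to Y_w$ boundedly, replacing $Y_{w_n}$ by $Y_w$ causes an error $o(1)$. Expanding the product and using the Mecke equation, we obtain $\sum_{j\ge0}\frac{\gamma^j}{j!}\int_{D^j}w_n^{\otimes j}b_j$, where $b_j$ does not depend on $n$ and $|b_j|\le C^{j+1}$. The claim follows because $w_n^{\otimes j}\to w^{\otimes j}$ in the weak$^*$ sense.
\end{proof}

\section{Proof of Propositions \ref{pr:cg} and \ref{pr:det}}
\label{sec:cg}

Let $\nu$ be the measure $y^{-1}\dd x\dd y$ on $\H^d$. For fixed $z'$, the substitution $z\mapsto s_zz'$ shows that $\int w(s_zz')\dd z=y(z')^{d-1}|w|$. Hence, for all Borel sets $A$,
\begin{equation}
\label{eq:nu}
\int_{\H^d}w(s_zA)\dd z=\nu(A)\,|w|.
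\end{equation}
Unlike the volume, $\nu$ admits sets with relatively small boundary. This reflects the amenability of the group $\{s_z\}$.

\begin{proof}[Proof of Proposition \ref{pr:cg}]
Put
$$D^-:=[0,Le^L]^{d-1}\times[1,e^L],\qquad D:=[-e^{L+\ell},Le^L+e^{L+\ell}]^{d-1}\times[e^{-\ell},e^{L+\ell}],$$
and $\Delta:=D\setminus D^-$. Then $B_\ell(z)\subseteq D$ for $z\in D^-$, and
$$\frac{\nu(D^-)}{\nu(D)}=\Big(\frac L{L+2e^\ell}\Big)^{d-1}\frac L{L+2\ell}.$$
Fix $L$ such that $\nu(\Delta)<\frac\e8\nu(D)$. By continuity, $\nu(\varrho\Delta)\le\frac\e8\nu(\varrho D)$ for all $\varrho$ in a neighborhood $K_0$ of the identity in $K$.

Call $g\in G$ \emph{good} for $w$ if $w(g\Delta)\le\frac\e4w(gD)$. For $\varrho\in K_0$, identity \eqref{eq:nu} gives
$$\int\one\{s_z\varrho\text{ is not good}\}\,w(s_z\varrho D)\dd z\le\frac4\e\nu(\varrho\Delta)|w|\le\frac12\nu(\varrho D)|w|.$$
Subtracting this from \eqref{eq:nu} with $A=\varrho D$ and integrating over $K_0$, we find $c>0$ such that for all integrable $w$,
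\begin{equation}
\label{eq:good}
\int_G\one\{g\text{ is good for }w\}\,w(gD)\dd g\ge c|w|.
\end{equation}

We now describe the rule. Let $\Xi_1,\dots,\Xi_T$ be independent Poisson processes on $G$ with intensity $\mathrm dg$, whose points carry independent marks $\tau_g$, uniform on $[\e/4,\e/2]$. A point $g\in\Xi_t$ is \emph{isolated} if $gD$ meets no other box $g'D$ with $g'\in\Xi_t$. The Palm probability of this event is a constant $q>0$. Start with $w_0:=w$. In round $t$, we \emph{accept} every isolated $g\in\Xi_t$ with
\begin{equation}
\label{eq:acc}
w_{t-1}(g\Delta)\le\tau_g\,w_{t-1}(gD),
\end{equation}
and obtain $w_t$ from $w_{t-1}$ by setting it to zero on the accepted boxes $gD$. Each accepted $g$ contributes one set $A_j$, namely $gD^-$ minus the boxes accepted in earlier rounds. Thus $w\one_{A_j}=w_{t-1}\one_{gD^-}$. All other sets created in round $t$ or later lie outside $gD$. So the $A_j$ are at mutual distance at least $\ell$.

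\smallskip\noindent\emph{Part (i).} The boxes accepted in one round are disjoint, and every isolated point that is good for $w_{t-1}$ is accepted. So the Mecke equation and \eqref{eq:good} give $\E|w_t|\le(1-qc)\E|w_{t-1}|$. Choose $T$ with $(1-qc)^T\le\e/2$. By \eqref{eq:acc}, the total mass lost in the sets $g\Delta$ is at most $\frac\e2|w|$. Hence $\E|w-w'|\le\e|w|$.

\smallskip\noindent\emph{Part (ii).} The functions $w_t$ are defined for every $w\in\WW$, and $(w\circ g)_t$ has the law of $w_t\circ g$. With $\tau$ an independent copy of the marks, put
$$\chi(w):=q\sum_{t\le T}\E\big[\one\{w_{t-1}(\Delta)\le\tau w_{t-1}(D)\}\,\tp_{w_{t-1}\one_{D^-}}(f)\big].$$
By Lemma \ref{lem:mom}(ii), $|\chi(w)|\le Cw(D)^2$. For integrable $w$, the Mecke equation gives
\begin{equation}
\label{eq:chi}
\E\Big[\sum_j\tp_{w\one_{A_j}}(f)\Big]=\int_G\chi(w\circ g)\dd g.
\end{equation}

We claim that $\chi$ is continuous. Let $w^n\to w$, and run the rule with the same randomness for all $n$. We show by induction that $w_t^n\to w_t$ almost surely. Only finitely many boxes $gD$, $g\in\Xi_t$, meet a given compact set. If $w_{t-1}(gD)>0$, then almost surely equality does not hold in \eqref{eq:acc}, so the decisions for $w^n$ and $w$ eventually agree. If $w_{t-1}(gD)=0$, then $w^n_{t-1}(gD)\to0$, and the decision does not affect the limit. This completes the induction. The same dichotomy, Lemma \ref{lem:mom} and dominated convergence give $\chi(w^n)\to\chi(w)$.

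By the quadratic bound, $\hat\chi(w):=\chi(w)/w(D)$, with $0/0:=0$, is continuous too. In \eqref{eq:chi}, write
$$\chi(w\circ g)=\hat\chi(w\circ g)\int_G\one\{\sigma o\in D\}\,w(g\sigma o)\dd\sigma,$$
and replace $g$ by $g\sigma^{-1}$. By unimodularity, \eqref{eq:chi} becomes $\int_Gw(go)\psi(w\circ g)\dd g$, where
$$\psi(w):=\int_G\one\{\sigma o\in D\}\,\hat\chi(w\circ\sigma^{-1})\dd\sigma$$
is continuous. For $w=\one_W$, this is the assertion.
\end{proof}

For Proposition \ref{pr:det}, we use a bound of F\'eray, M\'eliot and Nikeghbali \cite[Chapter 9]{FMN}. If $Y_1,\dots,Y_m$ are bounded by $a$ in absolute value and have a dependency graph with $s$ spanning trees, then $|\cum(Y_1,\dots,Y_m)|\le2^{m-1}a^ms$.

\begin{proof}[Proof of Proposition \ref{pr:det}]
Let $\pi_{W_n}\to\pi$. Let $f\in\LL$ have range $r$ and vanish on $\{o\in\omega\}$, so that $F_W(f)=\int_W\bar f(z,\PP)\dd z$. Joining points at distance at most $2r$ gives a dependency graph for the variables $\bar f(z_i,\PP)$. By multilinearity and Cayley's formula, the $m$th cumulant of $F_W(f)$ is bounded in absolute value by
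$$2^{m-1}\|f\|^mm^{m-2}|B_{2r}|^{m-1}|W|.$$
So the functions $t\mapsto|W_n|^{-1}\vp_{W_n}(tf)$ extend to uniformly bounded analytic functions on a fixed disc around $0$. By Vitali's theorem and polarization, for any such functions $f_0,\dots,f_m$, the limit of
\begin{equation}
\label{eq:cum}
\frac1{|W_n|}\int_{W_n^{m+1}}\cum\big(\bar f_0(z_0,\PP),\dots,\bar f_m(z_m,\PP)\big)\dd z_0\cdots\mathrm dz_m
\end{equation}
exists and is determined by $\Lambda$.

We choose the $f_i$ so that \eqref{eq:cum} reveals the moments of $\pi$. Let $\delta\in(0,1)$. A \emph{marker} of $\omega$ is a set $X\subseteq\omega$ of $d+1$ points in general position, with distinct pairwise distances at most $\delta$, and with no other point of $\omega$ within distance $1$. Order its points lexicographically by their sorted lists of distances, and orthonormalize the directions from the first point to the others. This assigns to $X$ an element $\sigma\in G$ with $\sigma o\in X$, equivariantly. Let $\Sigma(\omega)\subseteq G$ be the set of these elements.

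The process $\Sigma(\PP)$ is invariant, with an intensity $\beta>0$ that tends to $0$ with $\delta$. Distinct markers are more than distance $1$ apart, and the isolation condition has Palm probability at least $e^{-\gamma|B_2|}$. So by the Mecke equation, the second factorial moment measure of $\Sigma(\PP)$ is at most $C\beta^2\dd\sigma\dd\sigma'$.

For $u_0,\dots,u_m\in C_c(\H^d)$, put $f_i(\omega):=\one\{o\notin\omega\}\sum_{\sigma\in\Sigma(\omega)}u_i(\sigma^{-1}o)$. The range and the number of nonzero summands are bounded uniformly in $\delta$. For $z\notin\PP$, we have $\bar f_i(z,\PP)=\sum_{\sigma\in\Sigma(\PP)}u_i(\sigma^{-1}z)$. Every mixed moment of these variables is $O(\beta)$, and the terms involving two different markers contribute $O(\beta^2)$. Therefore, uniformly in the $z_i$, the integrand in \eqref{eq:cum} equals
$$\beta\int_G\prod_{i=0}^mu_i(\sigma z_i)\dd\sigma+O(\beta^2).$$
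Both the integrand and this main term vanish unless all $z_i$ lie within a fixed distance of $z_0$. Divide by $\beta$, and let $n\to\infty$ and then $\delta\to0$. Since the main term is $G$-invariant, we see that $\Lambda$ determines
$$\int_\WW\int_Gu_0(\sigma o)\prod_{i=1}^m\Big(\int w(z)u_i(\sigma z)\dd z\Big)\dd\sigma\,\pi(\mathrm dw).$$
Let $u_0$ run through probability densities whose supports shrink to $o$. As $\pi$ is $K$-invariant, the expression converges to $\int\prod_{i=1}^m(\int wu_i\dd z)\,\pi(\mathrm dw)$. By the Stone--Weierstrass theorem, these numbers determine $\pi$.
\end{proof}

\section{Proof of Propositions \ref{pr:reg} and \ref{pr:cap}}
\label{sec:void}

Both proofs extract many disjoint, almost empty regions. Disjointness comes from the following bound. If $s_zu=s_{z'}u'$ for points $z,z',u,u'\in\H^d$, then
\begin{equation}
\label{eq:geo}
\dist(z,z')\le|x(u)|+|x(u')|+\big|\log(y(u)/y(u'))\big|.
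\end{equation}
Indeed, go horizontally from $z$ to the vertical line through $s_zu$, then vertically to height $y(z')$, and then horizontally to $z'$. The three terms are the lengths of these segments.

Let $\PP'$ be an independent Poisson process of intensity $1$. Suppose that to each nonempty finite set $X$, with its points labeled as belonging to $\PP$ or $\PP'$, we measurably assign a countable and possibly empty list of Borel sets $U$, each with a nonnegative weight. A \emph{witness} is a pair $(X,U)$ such that $X\subseteq\PP\cup\PP'$, the set $U$ is on the list of $X$, and $(\PP\setminus X)(U)\le k$. A family of witnesses is \emph{disjoint} if the sets $X$ are pairwise disjoint and the sets $U$ are pairwise disjoint.

\begin{lemma}[Disjoint witnesses]
\label{lem:wit}
Let $S$ be the expected total weight of all witnesses. The sum, over all finite disjoint families, of the product of their weights has expectation at most $e^S$. In particular, if the expected number of witnesses is at most $e^{-a}|W|$ with $a>0$, then a disjoint family of size at least $c|W|$ exists with probability at most $e^{(1-ac)|W|}$.
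\end{lemma}

\begin{proof}
Apply the multivariate Mecke equation \cite[Theorem 4.4]{LP} to the ordered disjoint families of size $m$. The inserted points can only increase the counts, and the counts of $\PP$ in disjoint sets are independent. So the ordered families contribute at most $S^m$, and the unordered ones at most $S^m/m!$. For the last claim, use the constant weight $e^a$ and Markov's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:cap}]
Fix $\e>0$ with $\theta<(1-\e)\gamma$. Define $r_j$ by $|B_{r_j}|=j$, and for $a\ge1$ consider the cap
$$U_j:=B_{r_j}\cap\{|x|\le a,\ y\le ae^{-r_j}\}.$$
In the coordinates $(x,t)$ with $y=e^{-r}t$, the ball $B_r$ is contained in $\{2t\ge1+|x|^2\}$, and the volume element is $e^{(d-1)r}t^{-d}\dd x\dd t$. The function $t^{-d}$ is integrable over this region. So we can fix $a$ such that $|U_j|\ge(1-\e)j$ for all $j\ge1$.

To each $z\in\PP\cap W$ with $v_z>M$, attach the cap $s_zU_{j(z)}$, where $j(z):=\lceil v_z\rceil-1<v_z$. It lies in the open kNN ball of $z$, which contains at most $k-1$ points of $\PP$ other than $z$. Suppose that the caps of $z$ and $z'$ meet and that $v_{z'}\le v_z$. All heights in $U_j$ lie in $[e^{-r_j},ae^{-r_j}]$. So if $M_0$ is large, \eqref{eq:geo} gives
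$$\dist(z,z')\le2a+\log a+r_{j(z)}-r_{j(z')}<r_{j(z)}.$$
Thus $z'$ lies in the open kNN ball of $z$, and there are at most $k-1$ such points $z'\ne z$.

We construct $Z_M$ greedily. Select a remaining point with the largest $v_z$, remove it together with all points whose caps meet its cap, and repeat. Each step removes at most $k$ points, none with a larger volume than the selected one. This proves the first assertion.

The pairs $(\{z\},s_zU_{j(z)})$, $z\in Z_M$, form a disjoint family among the witnesses $(\{z\},s_zU_j)$ with $z\in\PP\cap W$ and $j\ge M-1$. Give such a witness the weight $e^{\theta(j+1)}$. For large $M$,
$$S\le\gamma|W|\sum_{j\ge M-1}e^{\theta(j+1)}\,\P\big(\Poi((1-\e)\gamma j)\le k\big)\le e^{-cM}|W|.$$
Since $v_z\le j(z)+1$, Lemma \ref{lem:wit} gives the second assertion.
\end{proof}

For Proposition \ref{pr:reg}, we call the points of $(\PP\cup\PP')\cap W$ \emph{roots}.

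\begin{lemma}[Separation]
\label{lem:sep}
For all $\ell,\delta,b>0$, there is $c>0$ such that, outside an event of probability $e^{-b|W|}$, every set of at least $\delta|W|$ roots contains at least $c|W|$ roots at mutual distance larger than $\ell$.
\end{lemma}

\begin{proof}
Partition $\H^d$ into the Voronoi cells of a maximal $1$-separated set. The numbers $N_i$ of roots in the cells are independent Poisson variables. Their means $\lambda_i$ are uniformly bounded and sum to $(\gamma+1)|W|$. Let $a:=2(b+1)/\delta$. For large $M$,
$$\log\E\big[e^{aN_i\one\{N_i>M\}}\big]\le\sum_{j>M}\frac{(e^a\lambda_i)^j}{j!}\le\frac{\lambda_i}{\gamma+1}.$$
So, outside an event of probability $e^{-b|W|}$, at most $\delta|W|/2$ roots lie in cells with $N_i>M$. Discard them. Each remaining root has a bounded number of remaining roots within distance $\ell$, and a greedy selection finishes the proof.
\end{proof}

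\begin{proof}[Proof of Proposition \ref{pr:reg}]
Fix integers $k,t\ge1$. Let $\mathcal A_r$ be the event that $\omega(B_{2r})=0$ or that some point of $\omega\cap B_t$ is $(k,r)$-exposed. It is local and $K$-invariant. By \eqref{eq:reg}, each nonregular configuration lies in $\bigcap_r\mathcal A_r$ for some $k$ and $t$. We show that for all $\delta,b>0$, there is $r$ such that for all large $n$,
\begin{equation}
\label{eq:sup}
\P(L_n(\mathcal A_r)>\delta)\le12e^{-b|W_n|}.
\end{equation}
The lower bound of Theorem \ref{thm:main} then gives $I(Q)\ge b$ whenever $Q(\bigcap_r\mathcal A_r)>\delta$, which proves the proposition.

Write $W=W_n$, and call a root $z$ \emph{bad} if $s_z^{-1}\PP\in\mathcal A_r$. Given $\PP$, the number of bad roots in $\PP'$ is Poisson, and the total number of bad roots has mean $|W|L_n(\mathcal A_r)$. So if $L_n(\mathcal A_r)>\delta$ and $n$ is large, then with conditional probability at least $1/2$ there are at least $\delta|W|/2$ bad roots.

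For parameters $\ell,\eta>0$ and $Y\ge1$, we distinguish three types of roots $z$.
\begin{enumerate}
\item There is $\zeta\in\PP\cap B_t(z)$ with $\PP(B_\ell(\zeta)\cap\{y>y(\zeta)\})\le k$.
\item There are $\zeta\in\PP\cap B_t(z)$ and $\zeta'\in\PP\cap B_\ell(\zeta)$ with $1<y(\zeta')/y(\zeta)\le1+\eta$.
\item Some open ball of radius $r$ with at most $k$ points of $\PP$ has its center in $s_zJ_r$, where $J_r:=\{|x|\le Y+e^t,\ e^{-t-r}\le y\le Ye^{-r}\}$.
\end{enumerate}

We claim that, given $\ell$ and $\eta$, there is $Y$ such that for all $r\ge4$ every bad root has one of these types. We may assume that $z=o$. If $\PP(B_{2r})=0$, then the ball centered at $(0,e^{-r})$ gives type 3. Otherwise, some $\zeta\in\PP\cap B_t$ lies on the boundary of an open ball of radius $r$ with at most $k$ points. Let $(x_0,y_0)$ be its center. Its top is at height $y_0e^r\ge y(\zeta)\ge e^{-t}$.

If $y_0e^r\le Y$, then $|x_0|\le|x(\zeta)|+y_0\sinh r\le e^t+Y$, and we have type 3. If $y_0e^r>Y$, then the Euclidean radius of the ball exceeds $Y/3$. As the ball lies in the upper half-space, its inner Euclidean unit normal at $\zeta$ has vertical component at least $1-3e^t/Y$. For $Y$ large, uniformly in $\zeta\in B_t$, the ball therefore contains $B_\ell(\zeta)\cap\{y\ge(1+\eta)y(\zeta)\}$. The root then has type 1 or 2, and the claim is proved.

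To obtain \eqref{eq:sup}, we choose $\ell,\eta,Y,r$, in this order, so that each type occurs at least $\delta|W|/6$ times with probability at most $2e^{-b|W|}$. In each case, Lemma \ref{lem:sep} will produce $c|W|$ disjoint witnesses, where $c$ does not depend on the parameter being chosen. By Lemma \ref{lem:wit}, it is then enough that this parameter makes the expected number of witnesses an arbitrarily small multiple of $|W|$.

\smallskip\noindent\emph{Type 1.} Select $c|W|$ roots of type 1 at mutual distance larger than $2t$. The corresponding sets $\{z,\zeta\}$ are disjoint. Almost surely, the points $\zeta$ have distinct heights, and each has at most $k$ higher ones within distance $\ell$. Coloring them greedily from the top with $k+1$ colors, we find $c|W|/(k+1)$ of them at mutual distance larger than $\ell$. These give disjoint witnesses $(\{z,\zeta\},B_{\ell/2}(\zeta)\cap\{y>y(\zeta)\})$. The expected number of witnesses of this form is at most
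$$C|W|\,\P\big(\Poi(\gamma|B_{\ell/2}\cap\{y>1\}|)\le k\big),$$
with $C$ independent of $\ell$. The probability tends to $0$ as $\ell\to\infty$.

\smallskip\noindent\emph{Type 2.} Roots at mutual distance larger than $2(t+\ell)$ give disjoint witnesses $(\{z,\zeta,\zeta'\},\emptyset)$, where $z$ may coincide with $\zeta$ or $\zeta'$. By the Mecke equation, their expected number is at most $C|W|\,|B_\ell\cap\{|\log y|\le\eta\}|$. The last factor tends to $0$ as $\eta\to0$.

\smallskip\noindent\emph{Type 3.} Fix $Y$ as in the claim. The set $J_r$ is covered by $Ce^{(d-1)r}$ unit balls with centers $u\in J_r$. Let
$$U:=\{|x|\le1,\ e^{3-r}\le y\le e^{4-r}\}.$$
Then $|U|\ge ce^{(d-1)r}$, and on $U$ we have $e^{\dist(o,\cdot)}\le3/y<e^{r-1}$. So for a root $z$ of type 3, one of the pairs $(\{z\},s_zs_uU)$ is a witness. All points of $s_uU$ satisfy $|x|\le C$ and $C^{-1}\le e^{2r}y\le C$, with $C$ independent of $r$. By \eqref{eq:geo}, the witnesses of two roots are disjoint once their distance exceeds a constant independent of $r$. The expected number of witnesses is at most
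$$C|W|\,e^{(d-1)r}\,\P\big(\Poi(ce^{(d-1)r})\le k\big),$$
and the coefficient of $|W|$ tends to $0$ as $r\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:ent}}
\label{sec:ent}

\begin{proof}[Proof of part (i)]
By Theorem \ref{thm:main}, we may compute $\Lambda$ along the windows $V_L$ with integer $L$, for which $|V_L|=L^{d-1}/(d-1)$. We use the classical variational argument, as in \cite{GZ}, in the horizontal directions. The first aim is to show that
\begin{equation}
\label{eq:var}
\Lambda(f)=\sup_{P\in\mathcal S}\big(\Phi(P)(f)-(d-1)h(P)\big),\qquad f\in\LL.
\end{equation}
Let $f$ have range $r$, and put $V_L^-:=[e^r\sqrt L,L-e^r\sqrt L]^{d-1}\times[1,\sqrt L]$. The $r$-neighborhood of $V_L^-$ lies in $C_L$, and $|V_L\setminus V_L^-|=o(|V_L|)$. By Lemma \ref{lem:mom}(i), $\vp_{V_L^-}(f)/|V_L|\to\Lambda(f)$.

We write $\E_P$ for expectation when the configuration has law $P$. For $A\subseteq C_L$ and $b>0$, the entropy inequality gives
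\begin{equation}
\label{eq:ei}
b\,\E_P[\omega(A)]\le H_L(P)+\gamma(e^b-1)|A|.
\end{equation}
Consequently, $\E_P|F_{V_L}(f)-F_{V_L^-}(f)|=o(|V_L|)$, uniformly over all laws $P$ with $H_L(P)\le C|V_L|$. For $P\in\mathcal S$, a second use of the entropy inequality now yields
$$\vp_{V_L^-}(f)\ge\E_P[F_{V_L^-}(f)]-H_L(P)\ge|V_L|\big(\Phi(P)(f)-(d-1)h(P)-o(1)\big).$$

Conversely, tilt the Poisson law in $C_L$ by $\exp(F_{V_L^-}(f))$, and place independent copies in the translates of $C_L$ by $L\mathbb Z^{d-1}$. The resulting law $P_L$ satisfies
$$H_L(P_L)=\E_{P_L}[F_{V_L^-}(f)]-\vp_{V_L^-}(f)\le\vp_{V_L^-}(2f)-2\vp_{V_L^-}(f)\le C|V_L|.$$
Let $\bar P_L$ be the average of $P_L$ over horizontal shifts in $[0,L)^{d-1}$. Convexity of relative entropy gives $h(\bar P_L)\le L^{1-d}H_L(P_L)$, and periodicity gives $\Phi(\bar P_L)(f)=\E_{P_L}[F_{V_L}(f)]/|V_L|$. Hence
$$\Phi(\bar P_L)(f)-(d-1)h(\bar P_L)\ge\vp_{V_L^-}(f)/|V_L|-o(1),$$
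and \eqref{eq:var} follows.

Thus $\Lambda$ is the Legendre transform of the convex function $\tilde I(Q):=(d-1)\inf\{h(P)\colon\Phi(P)=Q\}$. Equip $\mathcal S$ with the topology of setwise convergence on each column $[-L,L)^{d-1}\times(0,\infty)$. On each column, the densities with a given entropy bound form a weakly compact subset of $L^1(\Pi)$, by the Dunford--Pettis theorem. Consistency and invariance are closed conditions. So the theorems of Tychonoff and Kolmogorov show that the sets $\{h\le b\}$ are compact.

The map $\Phi$ is continuous on these sets. Indeed, cut $V_1$ at a large height and then truncate the number of points in it. By the entropy inequality, this approximates $F_{V_1}(f)$ in $L^1(P)$, uniformly on $\{h\le b\}$, by bounded functions of a column. So the infimum defining $\tilde I$ is attained, and $\tilde I$ has compact level sets. Convex duality \cite[Lemma 4.5.8]{DZ} in the algebraic dual of $\LL$ gives $\tilde I=I$.
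\end{proof}

\begin{proof}[Proof of part (ii)]
Let $f\in\LL$ vanish on $\{o\in\omega\}$, so that $\kappa(f)=\Pi(f)$. For $t\ge1$, put
$$f_t(\omega):=\frac{\one\{o\notin\omega\}}{|B_t|}\int_{B_t}\bar f(z,\omega)\dd z,\qquad w(z):=\frac{|W_n\cap B_t(z)|}{|B_t|}.$$
Then $f_t\in\LL$, and $Q(f_t)=Q(f)$ by invariance. Moreover, $|w|=|W_n|$ and $F_{W_n}(f_t)=F_w(f)$.

By Schur's test with the function $y^{(d-1)/2}$, averaging over balls of radius $t$ has operator norm on $L^2(\H^d)$ at most
$$\rho_t:=\frac1{|B_t|}\int_{B_t}y^{(d-1)/2}\dd z\le Cte^{-(d-1)t/2}.$$
Here we used that $B_t\subseteq\{|x|^2\le2ye^t,\ e^{-t}\le y\le e^t\}$. So an $\e$-blocking of $w$ satisfies $\sum_jw(A_j)^2\le|D|\int w^2\dd z\le|D|\rho_t^2|W_n|$. By \eqref{eq:add} and Lemma \ref{lem:mom}(ii),
$$\Lambda(f_t)\le\Pi(f)+\delta+C_\delta\e+C_\e\rho_t^2.$$
Letting $t\to\infty$, $\e\to0$ and $\delta\to0$, in this order, gives $I(Q)\ge Q(f)-\Pi(f)$. This applies to all real multiples of $f$, so $Q(f)=\Pi(f)$.
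\end{proof}

\section{Proof of Theorem \ref{thm:knn}}
\label{sec:knn}

Part (i) is a special case of Theorem \ref{thm:stab}. For the other parts, we first note that for all $f\in\LL$ and $\delta>0$, there is $c>0$ such that for every window $W$,
\begin{equation}
\label{eq:conc}
\P\big(|F_W(f)-\E[F_W(f)]|>\delta|W|\big)\le3e^{-c|W|}.
\end{equation}
Indeed, by \eqref{eq:dom} and \eqref{eq:left}, we may replace $W$ by an $\e$-blocking $W'$ and $\delta$ by $\delta/3$. Independence and the variance bound in Lemma \ref{lem:mom}(ii) give $\vp_{W'}(tf)\le t\E[F_{W'}(f)]+Ct^2|W|$ for $|t|\le1$. Then \eqref{eq:conc} follows from the Chernoff bound. In what follows, $W=W_n$.

\begin{proof}[Proof of the lower bounds]
Let $B_1(z_0)\subseteq W$ and $\eta\in(0,1)$. For $s'>0$, define $R$ by $k|B_R|^p=s'|W|$. Let $E$ be the event that $B_\eta(z_0)$ contains exactly $k$ points and $B_{R+\eta}(z_0)$ contains no others. On $E$, each of the $k$ points has $v_z\ge|B_R|$, so together they contribute at least $s'$ to $T_n^{(p)}$. Moreover,
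$$\log\P(E)=-\gamma|B_{R+\eta}|+O(1)=-\big(\gamma e^{(d-1)\eta}+o(1)\big)(s'|W|/k)^{1/p}.$$
For $p=1$, take $s'=s$ and let $\eta\to0$.

For $p>1$, take $s'=s+2\delta$. Choose $M$ so that the local function $f_M:=\min(v,M)^p$ satisfies $\E[L_n(f_M)]\ge\mu_p-\delta$, and let $r$ be its range. The set $\hat W:=W\setminus B_{R+\eta+r}(z_0)$ has volume $(1-o(1))|W|$. The variable $F_{\hat W}(f_M)$ is independent of $E$, and by \eqref{eq:conc} it exceeds $(\mu_p-2\delta)|W|$ with probability tending to $1$. Hence $\P(T_n^{(p)}\ge\mu_p+s)\ge(1-o(1))\P(E)$. Now let $\eta,\delta\to0$.
\end{proof}

\begin{proof}[Proof of the upper bounds]
Fix $\theta\in(0,\gamma)$, and let $c$ and $M_0$ be as in Proposition \ref{pr:cap}. For $p=1$ and $\delta\in(0,1)$, estimate \eqref{eq:tail} gives
$$\P\big(T_n^{(1)}\ge s\big)\le\P\big(M_0\PP(W)\ge\delta s|W|\big)+\exp\big(|W|(1-\theta(1-\delta)s/k)\big).$$
The exponential rate of the first term is superlinear in $s$. Letting $s\to\infty$, and then $\delta\to0$ and $\theta\to\gamma$, proves (ii).

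Let $p>1$ and $0<\delta<s/2$. Fix a large $M\ge\max(M_0,2^p/\delta)$, and put $M_n:=(\log|W|)^2$. We split $T_n^{(p)}$ according to the size of $v_z$. By \eqref{eq:conc}, the volumes $v_z\le M$ contribute more than $\mu_p+\delta$ with a probability that is exponentially small in $|W|$.

Next, let $m=2^iM\le M_n$ with an integer $i\ge0$. If $M$ is large enough, \eqref{eq:tail} gives
$$\P\big(L_n(v\one\{v>m\})\ge m^{-p}\big)\le\exp\big(-\theta|W|M_n^{-p}/(2k)\big).$$
Outside these $O(\log M_n)$ events, the volumes in $(M,M_n]$ contribute at most $\sum_m(2m)^{p-1}m^{-p}\le2^p/M\le\delta$. All exceptional probabilities so far are negligible at speed $|W|^{1/p}$.

It remains to consider the event that the volumes above $M_n$ contribute at least $s-2\delta$. On this event, Proposition \ref{pr:cap} gives
$$(s-2\delta)|W|\le k\sum_{z\in Z_{M_n}}v_z^p\le k\Big(\sum_{z\in Z_{M_n}}v_z\Big)^p.$$
By Markov's inequality, its probability is at most
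$$\exp\Big(e^{-cM_n}|W|-\theta\big((s-2\delta)|W|/k\big)^{1/p}\Big).$$
Since $e^{-cM_n}|W|\to0$, letting $\delta\to0$ and $\theta\to\gamma$ proves (iii).
\end{proof}

\end{document}
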